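# A short proof of the dimension formula for $X(\mu,b_{\max})$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sadhukhan proved that $\dim X(\mu,b_{\max})=\operatorname{rk}^{ss}_F G^*-\operatorname{rk}^{ss}_F G$ when $\mu$ has depth at least $2$. We give a short proof by elementary alcove geometry, with no case distinctions. If $d$ is the difference of ranks, we obtain a representative of $b_{\max}$ by applying $d$ explicit reflections to a translation. The proof needs only that the Galois average of $\mu$ is regular.

## 1. Introduction

Let $G$ be a connected reductive group over a non-archimedean local field $F$, and let $G^*$ be its quasi-split inner form. Let $\breve F$ be the completed maximal unramified extension of $F$, with Frobenius $\sigma$. Fix a $\sigma$-stable Iwahori subgroup $I\subset G(\breve F)$ and a geometric conjugacy class of cocharacters $\{\mu\}$. For $y$ in the Iwahori–Weyl group $\widetilde W$, put
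$$X_y(b)=\{gI: g^{-1}b\sigma(g)\in IyI\},\qquad X(\mu,b)=\bigcup_{y\in \operatorname{Adm}(\mu)}X_y(b).$$
Write $\mu^\diamond$ for the Galois average of the dominant representative $\mu$. Let
$$d=\operatorname{rk}^{ss}_F G^*-\operatorname{rk}^{ss}_F G$$
be the difference of the semisimple $F$-ranks.

**Theorem.** *Suppose that $\mu^\diamond$ is regular. Then $B(G,\mu)$ has a greatest element $b_{\max}$, and*
$$\dim X(\mu,b_{\max})=d .$$

If $\mu$ has depth at least $2$ in every simple factor, then every simple root is positive on $\mu$, hence on $\mu^\diamond$. So this contains the main theorem of Sadhukhan [Sa, Theorem 1.1].

**Previous proofs.** The proof in [Sa] reduces to adjoint simple groups and computes generic Newton points using Demazure powers and the quantum Bruhat graph. It ends with a type-by-type calculation of minimal length elements in twisted conjugacy classes. Sadhukhan notes that one can instead use the type-by-type tables for $b_{\max}$ in [Sa, §5]. A third route would replace the tables by Kottwitz's defect formula [Ko06, Theorem 1.9.2], as extended in [Ha, Proposition 3.8] and [Sch, Proposition 3.9].

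All three routes also use the theorem of He and Nie [HN] that $b_{\max}$ exists and is represented in $\operatorname{Adm}(\mu)$. That theorem is proved by a reduction to superbasic elements of type $A$, followed by a combinatorial construction in that type.

**What is new.** The proof below treats all groups at once. It uses no classification, quantum Bruhat graph, Demazure product or defect formula. It also does not use the He–Nie theorem, which it reproves for regular $\mu^\diamond$. It has two parts.

1. Folding a fixed-point set into the base alcove shows that, for a suitable Weyl chamber, the linear part of Frobenius is $s_1\cdots s_d\sigma_0$. Here the $s_i$ are simple reflections and $\sigma_0$ is a diagram automorphism (§3).
2. We cancel $s_1,\dots,s_d$ by applying $d$ affine reflections to $t^\mu$. The result is admissible and represents $b_{\max}$. Each reflection contributes exactly $1$ to the dimension (§4).

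The weaker hypothesis on $\mu$ is also new, to my knowledge. Section 5, which is not needed for the Theorem, deduces a formula for arbitrary $\mu$.

## 2. Setting and standard facts

### The apartment

We use the standard description of $\widetilde W$ from [Ti, HR]. Let $S$ be a maximal $\breve F$-split torus, defined over $F$ and containing a maximal $F$-split torus. Identify its reduced apartment with $V=X_*(S_{\rm ad})\otimes\mathbb R$, taking a special vertex as origin.

There is a reduced root system $\Phi\subset V^*$ such that the walls are the hyperplanes $\alpha=k$, with $\alpha\in\Phi$ and $k\in\mathbb Z$. Let $W$, $Q^\vee$ and $P^\vee$ be its Weyl group, coroot lattice and coweight lattice, and let $W_a=Q^\vee\rtimes W\subset\widetilde W$. Fix an $\operatorname{Aut}(\Phi)$-invariant inner product on $V$.

Both $\widetilde W$ and $\sigma$ act on $V$ by affine isometries that permute the walls. They therefore normalize $W_a$ and send $0$ into $P^\vee$. The element $t^\mu$ acts as translation by the image of $\mu$ in $P^\vee$, which we also call $\mu$.

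Let $\mathfrak a$ be the $\sigma$-stable alcove corresponding to $I$, and let $e$ be its barycenter. Thus $\sigma e=e$. Length and Bruhat order are defined by $\mathfrak a$. In particular, for an affine reflection $r$, we have $ry<y$ exactly when the wall of $r$ separates $e$ from $ye$.

### Chambers and ranks

A closed Weyl chamber $C$, called dominant, determines:

- the simple roots $\Delta$, the sum $2\rho$ of the positive roots, and the dominance order on $V$;
- the dominant representative $\mu$;
- the unique element $\sigma_0\in W\bar\sigma$ preserving $C$, where $\bar\sigma$ is the linear part of $\sigma$.

Write $z^\diamond$ for the average of the $\sigma_0$-orbit of $z\in V$. Recall that
$$\operatorname{Adm}(\mu)=\{y: y\le t^{x\mu}\text{ for some }x\in W\},\qquad \ell(t^{x\mu})=\langle2\rho,\mu\rangle,$$
$$B(G,\mu)=\{b\in B(G):\kappa(b)=\kappa(t^\mu),\ \nu_b\le\mu^\diamond\}.$$
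Here $B(G)$ is the set of $\sigma$-conjugacy classes, $\kappa$ is the Kottwitz map, and $\nu_b\in C$ is the image of the Newton point in $V$. Classes with the same $\kappa$ are determined and ordered by $\nu_b$ [Ko97].

*We impose no relation between $C$ and $\mathfrak a$.* Replacing $C$ by $xC$ transports all the data attached to $C$ by $x$. It changes neither $\operatorname{Adm}(\mu)$ nor the poset $B(G,\mu)$. So we may choose $C$ freely.

Since $S$ contains a maximal $F$-split torus, and $\sigma_0$ is the Frobenius action for $G^*$, we have
$$\operatorname{rk}^{ss}_FG=\dim V^{\bar\sigma},\qquad \operatorname{rk}^{ss}_FG^*=|\Delta/\sigma_0|. \tag{1}$$

From now on, *orbit* means a $\sigma_0$-orbit in $\Delta$. For an orbit $O$, let $\omega_O(z)$ be the sum of the coefficients of the $\alpha^\vee$, $\alpha\in O$, when $z$ is expanded in simple coroots. The linear form $\omega_O$ is integral on $Q^\vee$. It is invariant under $\sigma_0$, and under $s_\beta$ for $\beta\in\Delta\setminus O$.

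Two dominant vectors that are $W$-conjugate are equal, and the stabilizer of a dominant vector is generated by simple reflections. Hence:

> $(\ast)$ If $v$ is dominant, $u\in W$ and $u\sigma_0v=v$, then $\sigma_0v=v$ and $u$ is a product of simple reflections fixing $v$.

### The two results we import

Let $g$ be an affine isometry whose linear part $A$ has finite order $n$. Then $g^n$ is translation by $n\nu_g$, where, for any $z\in V$,
$$\nu_g=\frac1n\sum_{j=0}^{n-1}A^j(gz-z).$$
Thus $\nu_g$ is the orthogonal projection of $gz-z$ onto $V^A$. If $\nu_g=0$, then $g$ has finite order and so has a fixed point.

**(A)** *Every class in $B(G)$ is the class $[y]$ of some $y\in\widetilde W$. The classes with Kottwitz invariant $\kappa(t^\mu)$ are those represented in $W_at^\mu$. The Newton point $\nu_{[y]}$ is the dominant $W$-conjugate of $\nu_{y\sigma}$.*

See [He14, Theorem 3.7] and [He21, Theorem 1.1].

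**(B)** *For $y\in\widetilde W$, the sets $\{b:X_y(b)\neq\emptyset\}$ and $\{[y']:y'\le y\}$ have a common greatest element $b_y$, and*
$$\dim X_y(b_y)=\ell(y)-\langle2\rho,\nu_{b_y}\rangle .$$

See [Vi, Corollary 5.6] and [He16, Theorem 2.23]. For general $G$ these are stated in [He21, §1.4, Proposition 2.1, Lemma 3.1].

Both are general facts, also used in [Sa]. Part (a) of the next lemma is Mazur's inequality, which we prove for completeness using a convexity argument from [KR]. Part (b) is the reduction made in [Sa, §3.1].

**Lemma 1.** (a) *If $y\in\operatorname{Adm}(\mu)$, then $[y]\in B(G,\mu)$.*

(b) *If $w\in\operatorname{Adm}(\mu)$ and $b=[w]$ is the greatest element of $B(G,\mu)$, then $\dim X(\mu,b)=\langle2\rho,\mu-\nu_b\rangle$.*

*Proof.* (a) If $r$ is the reflection in a wall $\alpha=k$ and $ry<y$, then $rye-e$ lies on the segment from $ye-e$ to $s_\alpha(ye-e)$. Descending from the elements $t^{x\mu}$, we see that $ye-e$ lies in the convex hull of $W\mu$ for all admissible $y$. The linear part $A$ of $y\sigma$ lies in $W\sigma_0$, so $xA^j(ye-e)\le\sigma_0^j\mu$ for all $x\in W$ and all $j$. Average over $j$ and apply (A).

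(b) Let $y$ be admissible. By (a) and (B), $b_y\le b$. So if $X_y(b)\ne\emptyset$, then $b_y=b$ and
$$\dim X_y(b)=\ell(y)-\langle2\rho,\nu_b\rangle\le\langle2\rho,\mu-\nu_b\rangle .$$
For $y=t^{x\mu}\ge w$ we have $b_y\ge[w]=b$. Hence $b_y=b$, and equality holds. ∎

## 3. A good Weyl chamber

**Lemma 2 (folding).** *Suppose that $g\in W_a\sigma$ has a fixed point and $\dim V^g=\dim V^\sigma$. Then $g$ is $W_a$-conjugate to $\sigma$.*

*Proof.* The closed alcoves form a locally finite cover of $V$, so one of them contains a nonempty open subset of $V^g$. After conjugating $g$ by $W_a$, we may assume it is $\bar{\mathfrak a}$.

For $z\in\bar{\mathfrak a}\cap V^g$, the points $\sigma z$ and $gz=z$ are $W_a$-conjugate and both lie in $\bar{\mathfrak a}$. They are therefore equal. Thus $V^g\subset V^\sigma$, and equality holds by dimension. Now $g\sigma^{-1}\in W_a$ fixes the point $e$ of the open alcove, so $g=\sigma$. ∎

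For a $\sigma_0$-stable set $J\subset\Delta$, put
$$U_J=\{z\in V:\sigma_0z=z,\ \alpha(z)=0\text{ for all }\alpha\in J\}.$$
Its dimension is the number of orbits outside $J$. Let $\alpha_1,\dots,\alpha_m$ represent the orbits in $J$, and write $s_i=s_{\alpha_i}$. Then, as in [Sp, Lemma 7.4],
$$V^{s_1\cdots s_m\sigma_0}=U_J. \tag{2}$$
Indeed, a fixed vector $z$ satisfies $\sigma_0z=s_m\cdots s_1z=z-\sum a_i\alpha_i^\vee$, where $a_i=\alpha_i(s_{i-1}\cdots s_1z)$. Applying the forms $\omega_O$ gives $a_i=0$ for all $i$. So $z$ is fixed by each $s_i$ and by $\sigma_0$, which means $z\in U_J$. The other inclusion is clear.

**Proposition 3.** *The chamber $C$ can be chosen so that*
$$\bar\sigma=s_1\cdots s_d\,\sigma_0,$$
*where $s_i=s_{\alpha_i}$ for simple roots $\alpha_1,\dots,\alpha_d$ in distinct orbits, and each $\alpha_i$ maximizes $\alpha(\mu)$ within its orbit.*

*Proof.* Let $U=V^{\bar\sigma}$. Pick $v\in U$ such that every root vanishing at $v$ vanishes on $U$. Start with a chamber $C$ containing $v$, write $\bar\sigma=u\sigma_0$, and let $J=\{\alpha\in\Delta:\alpha(v)=0\}$.

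By $(\ast)$, $J$ is $\sigma_0$-stable and $u\in W_J$, so $U_J\subset U$. Conversely, $W_J$ fixes $U$ pointwise by the choice of $v$, and hence so does $\sigma_0=u^{-1}\bar\sigma$. Thus $U=U_J$. By (1), $J$ consists of $d$ orbits.

In each of these orbits choose a root $\alpha_i$ maximizing $\alpha(\mu)$. Put
$$c=s_1\cdots s_d,\qquad g=cu^{-1}\sigma\in W_a\sigma .$$
The linear part of $g$ is $c\sigma_0$, whose fixed space is $U$ by (2). The vector $ge-e=cu^{-1}e-e$ is a combination of coroots of $J$, so it is orthogonal to $U$. Hence $\nu_g=0$, and $V^g$ is a translate of $U$. The same is true of $V^\sigma=e+U$.

By Lemma 2, $g$ is $W_a$-conjugate to $\sigma$. Taking linear parts gives $\bar\sigma=x(c\sigma_0)x^{-1}$ for some $x\in W$. Replace $C$ by $xC$. ∎

The relevance of such partial Coxeter elements to the Theorem is Sadhukhan's observation. He finds them type by type [Sa, Lemma 4.1]. Related statements appear in [BFM, §3] and [Sch, §3.2], and a generic vector of $U$ is used in [HN, §3].

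## 4. Proof of the Theorem

Fix $C$ and $\alpha_1,\dots,\alpha_d$ as in Proposition 3. The hypothesis on $\mu$ is used only in Step 4.

### Step 1. Reflect $d$ times

Start at $z_0=t^\mu e=e+\mu$. For $i=1,\dots,d$, let $r_i$ be the reflection in the nearest $\alpha_i$-wall below $z_{i-1}$, namely
$$\alpha_i=k_i,\qquad k_i=\lfloor\alpha_i(z_{i-1})\rfloor ,$$
and put $z_i=r_iz_{i-1}$. None of these points lies on a wall, so
$$z_i=z_{i-1}-\varepsilon_i\alpha_i^\vee\quad\text{with }0<\varepsilon_i<1 .$$

Define
$$w=r_d\cdots r_1t^\mu .$$
The linear part of $w\sigma$ is $s_d\cdots s_1\bar\sigma=\sigma_0$. Thus $w\sigma(z)=\sigma_0z+\gamma$ for some $\gamma\in P^\vee$, and $\nu_{w\sigma}=\gamma^\diamond$. Evaluating at $e$ gives
$$\sigma_0e+\gamma=z_d=e+\mu-\sum_i\varepsilon_i\alpha_i^\vee. \tag{3}$$
Averaging over $\sigma_0$, we obtain
$$\gamma^\diamond=\mu^\diamond-\sum_i\varepsilon_i(\alpha_i^\vee)^\diamond. \tag{4}$$
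The $\alpha_i$ lie in distinct orbits, so
$$0\le\omega_O(\mu-\gamma)<1\quad\text{for every orbit }O. \tag{5}$$

### Step 2. $\langle2\rho,\mu-\gamma^\diamond\rangle=d$

For $z$ on no wall, put
$$h(z)=\sum_{\alpha>0}\lfloor\alpha(z)\rfloor .$$
Differences of values of $h$ are Lusztig's signed distances between alcoves [Lu]. Clearly $h(\sigma_0z)=h(z)$, and $h(z+\lambda)=h(z)+\langle2\rho,\lambda\rangle$ for $\lambda\in P^\vee$.

The reflection $s_i$ negates $\alpha_i$ and permutes the other positive roots. So $h(s_iz_{i-1})=h(z_{i-1})-2k_i-1$. Since $z_i=s_iz_{i-1}+k_i\alpha_i^\vee$ and $\langle2\rho,\alpha_i^\vee\rangle=2$, we get
$$h(z_i)=h(z_{i-1})-1 .$$
Now (3) gives
$$h(e)+\langle2\rho,\gamma\rangle=h(z_d)=h(z_0)-d=h(e)+\langle2\rho,\mu\rangle-d .$$
As $\langle2\rho,\gamma\rangle=\langle2\rho,\gamma^\diamond\rangle$, this is the claim.

### Step 3. If $\nu'$ is dominant and $\nu'\ge\gamma^\diamond$, then $\nu_b\le\nu'$ for all $b\in B(G,\mu)$

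We use the integrality of Newton polygons at their break points, as in [Ch, §7].

Put $\nu=\nu_b$. By (A), after conjugating by $W$, we have $\nu=\nu_g$ for some $g\in W_at^\mu\sigma=W_aw\sigma$. Write $g(z)=u\sigma_0z+\eta$, with $u\in W$ and $\eta\in\gamma+Q^\vee$. Then $\nu$ is the average of $\eta$ under $u\sigma_0$. By $(\ast)$, $\sigma_0\nu=\nu$ and $u$ is a product of simple reflections fixing $\nu$.

Let $O$ be an orbit whose roots do not vanish at $\nu$. Then $\omega_O$ is $u\sigma_0$-invariant, so
$$\omega_O(\nu-\gamma)=\omega_O(\eta-\gamma)\in\mathbb Z .$$
By $\nu\le\mu^\diamond$ and (5), this integer is less than $1$, hence at most $0$. The vector $\nu-\gamma^\diamond$ is $\sigma_0$-invariant, so each $\alpha^\vee$ with $\alpha\in O$ has coefficient at most $0$ in it. The same then holds in $\nu-\nu'$.

Write $\nu-\nu'=p-q$, where $p$ and $q$ are positive combinations of disjoint sets of simple coroots. Then $(p,q)\le0$, and we have just shown that $(p,\nu)=0$. Therefore
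$$(p,p)\le(p,p-q)=-(p,\nu')\le0 .$$
So $p=0$, and $\nu\le\nu'$.

### Step 4. $w\le t^\mu$, and $\gamma^\diamond$ is dominant

Since $\mu^\diamond$ is regular, the choice of $\alpha_i$ gives $\alpha_i(\mu)\ge1$. For $j\ne i$ we have $\alpha_i(\alpha_j^\vee)\le0$, so
$$\alpha_i(z_{i-1})\ge\alpha_i(z_0)\ge\alpha_i(e)+1 .$$
Hence $\alpha_i(e)<k_i<\alpha_i(z_{i-1})$. The wall of $r_i$ thus separates $e$ from $z_{i-1}$, and
$$t^\mu>r_1t^\mu>\dots>r_d\cdots r_1t^\mu=w .$$

For an orbit $O$, put $\alpha_O=\sum_{\alpha\in O}\alpha$. The number $\alpha_O(\gamma^\diamond)=\alpha_O(\gamma)$ is an integer. By (4), it equals
$$\alpha_O(\mu)-\sum_i\varepsilon_i\,\alpha_O(\alpha_i^\vee).$$
If $O$ contains no $\alpha_i$, this is nonnegative. If $O$ contains $\alpha_i$, it is at least $1-2\varepsilon_i>-1$, so again nonnegative. As $\gamma^\diamond$ is $\sigma_0$-invariant, it is dominant.

### Conclusion

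By Step 4, (A) and Lemma 1(a), the class $[w]$ lies in $B(G,\mu)$ and has Newton point $\gamma^\diamond$. By Step 3 with $\nu'=\gamma^\diamond$, it is the greatest element. Lemma 1(b) and Step 2 give
$$\dim X(\mu,b_{\max})=\langle2\rho,\mu-\gamma^\diamond\rangle=d.\qquad∎$$

**Example.** Take $V=\mathbb R^3/\mathbb R(1,1,1)$ and $\sigma(a_1,a_2,a_3)=(a_3+1,a_1,a_2)$. This corresponds to an anisotropic inner form of $\mathrm{PGL}_3$. Here $\bar\sigma=s_1s_2$ and $e=(\frac23,\frac13,0)$. For $\mu=(2,1,0)$, the points $z_0,z_1,z_2$ are
$$(\tfrac83,\tfrac43,0),\qquad(\tfrac73,\tfrac53,0),\qquad(\tfrac73,1,\tfrac23).$$
So $\gamma=(1,0,0)$ in $V$, and the dimension is $4-2=2$.

## 5. Complement: arbitrary $\mu$

Some hypothesis is needed in the Theorem, because the dimension is $0$ for central $\mu$. Steps 1–3 give the general answer once we grant the He–Nie theorem [HN, Theorems 0.1 and 1.1]: *for every $\mu$, the greatest element of $B(G,\mu)$ is represented in $\operatorname{Adm}(\mu)$.* This is the only place where we use that theorem.

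The vector $\gamma^\diamond$ is explicit. Since $\gamma\in\mu+\sigma(0)+Q^\vee$, (5) shows that $\omega_O(\mu^\diamond-\gamma^\diamond)$ is the fractional part of $-\omega_O(\sigma(0))$.

By [Ko06, §1.4], there is a least dominant vector $\nu_0\ge\gamma^\diamond$. Moreover, $\nu_0-\gamma^\diamond$ is a strictly positive combination of the coroots of a possibly empty set $K\subset\Delta$ of roots vanishing at $\nu_0$. By uniqueness, $\nu_0$ and $K$ are $\sigma_0$-stable.

**Proposition 4.** *For every $\mu$,*
$$\dim X(\mu,b_{\max})=d-|K/\sigma_0| .$$
*In particular, the dimension equals $d$ if and only if $\gamma^\diamond$ is dominant.*

*Proof.* Let $c_K$ be a product of one simple reflection from each orbit in $K$. By (2), $\nu_{c_Kw\sigma}$ is the projection of $c_K\gamma$ onto $U_K$. This projection is $\nu_0$, because $c_K\gamma-\gamma$, $\gamma-\gamma^\diamond$ and $\gamma^\diamond-\nu_0$ are all orthogonal to $U_K$.

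By (4) and minimality, $\nu_0\le\mu^\diamond$. So $[c_Kw]\in B(G,\mu)$, and it is the greatest element by Step 3. The He–Nie theorem, Lemma 1(b) and Step 2 now give
$$\dim X(\mu,b_{\max})=\langle2\rho,\mu-\nu_0\rangle=d-2\sum_{O\subset K}m_O,\qquad m_O=\omega_O(\nu_0-\gamma^\diamond).$$
For $O\subset K$ we have $0<m_O<1$, by the definition of $K$ and (5).

The longest element $w_K$ of $W_K$ commutes with $\sigma_0$ and fixes $\nu_0$. The map $-w_K$ induces an involution $O\mapsto O^*$ on the orbits in $K$, and
$$m_O+m_{O^*}=\omega_O\big((1-w_K)(\nu_0-\gamma^\diamond)\big)=\omega_O(w_K\gamma-\gamma)\in\mathbb Z .$$
Hence $m_O+m_{O^*}=1$. Summing over $O\subset K$ gives $2\sum m_O=|K/\sigma_0|$. ∎
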